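\documentclass[a4paper]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\TT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\RR}{\mathcal R}
\newcommand{\NN}{\mathcal N}
\newcommand{\MM}{\mathcal M}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ph}{\mathsf{Ph}}
\newcommand{\bal}{\mathrel{\nabla}}
\newcommand{\adj}{^{\mathrm{adj}}}
\newcommand{\hsum}{\mathop{\mbox{\Large$\boxplus$}}}

\title{Exact Hypotheses for the Tropical Cramer Theorems}
\author{Claude}
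\date{Autonomous unpublished manuscript}
\subjclass[2020]{15A80, 16Y20, 14T10}
\keywords{Tropical algebra, Cramer systems, Gondran--Minoux theorem, hyperfields}

\begin{document}
\begin{abstract}
Akian, Gaubert and Guterman proved Cramer and Gondran--Minoux type theorems over extensions of the tropical semiring, under several sufficient conditions. We show that a single scalar elimination rule is necessary and sufficient for the Gondran--Minoux theorem, and also for a Cramer rule giving all the values of each unknown. A hyperfield satisfies these theorems if and only if it is doubly distributive. We then show that their existence theorem holds in a tropical extension if and only if it holds in the coefficient semiring. Existence does not follow from the hyperfield axioms: for every $n\geq3$ we construct a hyperfield over which $n$ is the least number of homogeneous equations that can have more unknowns and only the zero solution. This answers a question of Baker and Zhang in the negative.
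\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivations}
Max-plus addition has no inverses, so a tropical linear equation asks that a sum be \emph{balanced}. This means that its maximum is attained twice or, when numbers carry signs, that it is attained by terms of both signs. With this convention, a square homogeneous system has a nonzero solution exactly when its determinant is balanced. The signed version is due to Gondran and Minoux \cite{GM}, Plus \cite{Plus} and Gaubert \cite{Gau}. The unsigned version is due to Richter-Gebert, Sturmfels and Theobald \cite{RGST} and to Izhakian and Rowen \cite{IR}.

Akian, Gaubert and Guterman \cite{AGG} unified these results. They work in a semiring $\TT$ with a symmetry, in which a balance relation $\bal$ replaces equality and the unknowns range over a set of \emph{thin} elements. Their Cramer theorem \cite[Th.~4.18]{AGG} states that, if $\TT$ allows weak balance elimination, every thin solution of $Ax\bal b$ satisfies $(\det A)x\bal A\adj b$. When $\TT$ has a modulus $|\cdot|$, they also prove the two theorems below. We use the numbering of the arXiv version.

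\begin{theorem}[{\cite[Th.~6.9]{AGG}}]\label{th-old1}
Suppose that $\TT$ allows weak balance elimination and has Properties 5.2, 5.3, 5.5 and 6.2--6.5 of \cite{AGG}. For a square matrix $A$, the system $Ax\bal0$ has a nonzero thin solution if and only if $\det A\bal0$.
\end{theorem}

\begin{theorem}[{\cite[Th.~5.11]{AGG}}]\label{th-old2}
Suppose that $\TT$ has Properties 5.2, 5.3 and 5.5 of \cite{AGG}. If $|\det A|$ is invertible, then $Ax\bal b$ has a thin solution with $|x|=|\det A|^{-1}|A\adj b|$.
\end{theorem}

The listed properties make a monotone Jacobi iteration converge. They require $\TT$ to be naturally ordered, which excludes fields and the complex extension of the tropical semiring. Akian, Gaubert and Rowen \cite{AGR} later gave further sufficient conditions, and counterexamples, in the setting of semiring pairs. Determinantal rank over hyperfields and tracts is among the open topics of Baker, Solomon and Zhang \cite[\S5]{BSZ}.

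The weakest existence statement is the subject of a question of Baker and Zhang \cite[Question~5.13]{BSZ}: \emph{over a hyperfield, does every homogeneous system with more unknowns than equations have a nonzero solution?} The answer is yes for quotients of fields, for several non-quotient families \cite{HJ,Hob}, and for almost all finite hyperfields \cite{LL}. An approach by row operations was proposed in the preprint \cite{RRMS}, but the question is still treated as open in \cite{LL}. For arbitrary hyperfields, it is known that $2^m$ unknowns suffice for $m$ equations (\cite{AGR}, see also \cite[\S3]{Row}).

\subsection{Main results}
Our first result, Theorem~\ref{th-main}, replaces all the hypotheses of Theorem~\ref{th-old1} by a necessary and sufficient one. We retain only the assumption that the nonzero thin elements form a group. The conclusion then holds in all dimensions if and only if it holds in dimension two, and if and only if, for all scalars $b,c,d$,
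\begin{equation}\label{E}
cb\bal d\iff\text{there is a thin $x$ with $x\bal b$ and $cx\bal d$.}
\end{equation}
No order or modulus is needed. The same rule is equivalent to a coordinatewise converse of the Cramer theorem. For hyperfields it amounts to double distributivity (Corollary~\ref{cor-hyper}). The proof uses the structure theorem of Bowler and Su \cite{BS} and a lifting lemma for multi-affine equations.

Section~\ref{sec-exist} gives the exact condition for Theorem~\ref{th-old2} to hold in a tropical extension. It covers the phase extension, for which the verification in \cite{AGG} has a gap (Remark~\ref{rem-gap}).

Section~\ref{sec-counter} answers the question of Baker and Zhang. Theorem~\ref{th-counter} gives a hyperfield over which three equations in four unknowns have only the zero solution, and this size is minimal. The first failure can also be placed at any larger size, so existence, unlike Theorem~\ref{th-old1}, cannot be tested in bounded dimension. Finally, the number of unknowns that guarantees a nonzero solution of $m$ equations over every hyperfield is $2,3,5,7$ for $m=1,2,3,4$. In general it lies between $2m-1$ and a Fibonacci number (Theorem~\ref{th-count}).

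\section{Semirings with a symmetry and hyperfields}

\subsection{Definitions and first properties}\label{sec-def}
Let $\TT$ be a commutative semiring with a \emph{symmetry}, that is, an element $-1$ of square $1$. We write $-a=(-1)a$ and $a-b=a+(-b)$. Fix a proper ideal $\NN$ containing $1-1$, whose elements are called \emph{balanced}, and write $a\bal b$ for $a-b\in\NN$. This relation is reflexive and symmetric, and $a+b\bal c$ is equivalent to $a\bal c-b$. In \cite{AGG}, $\NN$ is the ideal $\{a-a\mid a\in\TT\}$. Allowing larger ideals, as in \cite{AGR}, lets us include hyperfields.

Fix also a group $G$ of invertible elements containing $-1$. The elements of $\TT^\vee=G\cup\{0\}$ are called \emph{thin}. No element of $G$ is balanced. These notions apply entrywise to vectors and matrices. A \emph{kernel vector} of $A$ is a nonzero thin $x$ with $Ax\bal0$.

The determinant and the adjugate $A\adj$ are given by the usual formulas. Laplace expansion and linearity in each column remain exact identities. The entry $(A\adj b)_j$ is the determinant of $A$ with column $j$ replaced by $b$.

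\begin{definition}
We say that $\TT$ \emph{allows exact balance elimination} if \eqref{E} holds for all $b,c,d\in\TT$.
\end{definition}

The implication from right to left in \eqref{E} is weak balance elimination \cite[Property~4.6 and Lemma~4.9]{AGG}. We are adding its converse.

\subsection{Hyperfields}
A \emph{hyperfield} $H=H^*\cup\{0\}$ consists of an abelian group $H^*$, an absorbing element $0$, and a commutative and associative operation $\boxplus$ whose values are nonempty subsets of $H$. One requires that $x\boxplus0=\{x\}$, that $z(x\boxplus y)=zx\boxplus zy$, and that for some $-1\in H^*$ one has $0\in x\boxplus y$ exactly when $y=-x$. It is \emph{doubly distributive} if
\[
(x\boxplus y)(z\boxplus w)=xz\boxplus xw\boxplus yz\boxplus yw
\]
for all $x,y,z,w$. Examples are fields, the Krasner hyperfield $\mathbb K=\{0,1\}$ with $1\boxplus1=\mathbb K$, and the sign hyperfield $\mathbb S=\{0,\pm1\}$ with $1\boxplus1=\{1\}$ and $1\boxplus-1=\mathbb S$.

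A hyperfield enters the setting of Section~\ref{sec-def} through the group semiring $\TT=\N[H^*]$. Here $G=H^*$, and a formal sum is balanced when its sum in $H$ contains $0$. The implication from right to left in \eqref{E} always holds in this semiring.

\begin{theorem}[{Bowler and Su \cite[\S\S1, 4]{BS}}]\label{th-BS}
Let $H$ be a doubly distributive hyperfield. There are a totally ordered abelian group $\Gamma$ and a surjective morphism $|\cdot|:H^*\to\Gamma$ with kernel $M^*$, where $M$ is $\mathbb K$, $\mathbb S$ or a field, with the following property. Put $|0|=0$, below all of $\Gamma$. Then, for $x\in H^*$,
\begin{align*}
x\boxplus y&=\{x\}&&\text{if }|y|<|x|,\\
x\boxplus mx&=x(1\boxplus_Mm)&&\text{if }m\in M^*\setminus\{-1\},\\
x\boxplus-x&=x(1\boxplus_M-1)\cup\{z\mid|z|<|x|\}.
\end{align*}
\end{theorem}

We note two consequences. First, a sum whose largest terms have modulus $1$ contains $0$ if and only if the sum of those terms in $M$ does. Second, if $M$ is a field, then $1\boxplus-1$ and $1\boxplus-1\boxplus-1\boxplus1$ both equal $\{z\mid|z|<1\}$. In that case double distributivity implies that
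\begin{equation}\label{dense}
\text{every $\gamma<1$ in $\Gamma$ is a product of two elements smaller than $1$.}
\end{equation}

\subsection{The hyperfield of thin elements}
Assume \eqref{E}. Taking $c=1$, we see that $a\bal x\bal a'$ implies $a\bal a'$ when $x$ is thin. Hence $\bal$ is an equivalence relation on $\TT^\vee$. It is compatible with products, and the class of $0$ is $\{0\}$. Let $H$ be the quotient, let $\bar x$ be the class of $x$, and put
\[
[a]=\{\bar x\mid x\in\TT^\vee,\ x\bal a\}\qquad(a\in\TT).
\]
This set is nonempty, by \eqref{E} with $c=d=0$. It contains $0$ exactly when $a$ is balanced.

\begin{prop}\label{prop-H}
Under \eqref{E}, the rule $\bar x\boxplus\bar y=[x+y]$ makes $H$ a doubly distributive hyperfield, and
\begin{equation}\label{morph}
[a+b]=[a]\boxplus[b],\qquad[ab]=[a][b]\qquad(a,b\in\TT).
\end{equation}
If $a$ is not balanced, then $[a]$ is a singleton.
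\end{prop}
\begin{proof}
The relation $z\bal x+y$ is equivalent to $x\bal z-y$, so it depends only on $\bar x$, and likewise only on $\bar y$. Thus $\boxplus$ is well defined. Let $z$ be thin. Applying \eqref{E} first to $a$ and then to $b$, we get that $a+b\bal z$ if and only if $x+y\bal z$ for some thin $x\bal a$ and $y\bal b$. In the same way, $ab\bal z$ if and only if $xy\bal z$ for some such $x,y$. This proves \eqref{morph}. The hyperfield axioms and double distributivity now follow from the semiring identities.

If $\bar x,\bar y\in[a]$, then $\bar x\bar y\in[xa]\cap[ya]$, so $0\in[xa-ya]=[x-y][a]$. When $0\notin[a]$, this gives $\bar x=\bar y$.
\end{proof}

\section{The Gondran--Minoux theorem and the Cramer rule}

\subsection{Statement of the theorem}

\begin{theorem}[{Compare with \cite[Th.~4.18 and Th.~6.9]{AGG}}]\label{th-main}
In the setting of Section~\ref{sec-def}, the following are equivalent.
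\begin{enumerate}
\item $\TT$ allows exact balance elimination.
\item For all $n$, a matrix $A\in\MM_n(\TT)$ has a kernel vector if and only if $\det A\bal0$.
\item The previous assertion holds for $n=2$.
\item For all $n$, all $A\in\MM_n(\TT)$ with $\det A\notin\NN$, all $b\in\TT^n$, all $j$ and all thin $t$, the system $Ax\bal b$ has a thin solution with $x_j=t$ if and only if $(\det A)t\bal(A\adj b)_j$.
\end{enumerate}
\end{theorem}

\subsection{Lifting multi-affine equations}
Let $H$ be doubly distributive, with $M$ and $\Gamma$ as in Theorem~\ref{th-BS}. We need an explicit form of the fact that $H$ is a quotient of a field \cite{BS}.

If $M$ is a field, let $k=M$ and let $\rho:k\to M$ be the identity. If $M$ is $\mathbb K$ or $\mathbb S$, let $k=\Q$ and let $\rho$ be the indicator of nonzero numbers or the sign, respectively. In each case $M^*$ is a subgroup of $k^*$ fixed by $\rho$. Choose a section $s:\Gamma\to H^*$ of the modulus, with $s(1)=1$. Consider the commutative $k$-algebra with basis $(t^\gamma)_{\gamma\in\Gamma}$ and product
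\[
t^\gamma t^\delta=\frac{s(\gamma)s(\delta)}{s(\gamma\delta)}\,t^{\gamma\delta}.
\]
Leading terms multiply, so this algebra is a domain. Let $K$ be its field of fractions. To an element with leading term $\lambda t^\gamma$ assign the modulus $\gamma$ and the image $\rho(\lambda)s(\gamma)\in H$. Extending to fractions, we obtain a valuation $|\cdot|$ on $K$ with residue field $k$, and a surjective multiplicative map $\pi:K\to H$ preserving moduli. If $|a|=1$, then $\pi(a)$ is the image under $\rho$ of the residue of $a$. The three rules of Theorem~\ref{th-BS} give
\begin{equation}\label{pi}
\pi(a+b)\in\pi(a)\boxplus\pi(b).
\end{equation}

The next lemma is in the spirit of Kapranov's theorem; see \cite{MS} for hyperfield versions of the latter. Since our equations have degree at most one in each variable, $K$ need not be algebraically closed.

\begin{lemma}\label{lem-lift}
Let $p=\sum_Ic_I\prod_{i\in I}X_i\in K[X_1,\dots,X_r]$, where $I$ ranges over the subsets of $\{1,\dots,r\}$. Then $p$ has a zero $\xi$ with $\pi(\xi_i)=1$ for all $i$ if and only if $0\in\hsum_I\pi(c_I)$.
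\end{lemma}
\begin{proof}
Necessity follows from \eqref{pi}. For sufficiency, we may assume that $p\neq0$ and $\max_I|c_I|=1$. Let $\bar p\neq0$ be the reduction of $p$ over $k$. By hypothesis, the sum in $M$ of the images under $\rho$ of its coefficients contains $0$.

\emph{Case 1: $M$ is $\mathbb K$ or $\mathbb S$.} It is enough to find $\xi\in\Q^r$ and an index $i$ such that all $\rho(\xi_j)=1$, $\bar p(\xi)=0$ and $\partial_i\bar p(\xi)\neq0$. Indeed, substituting $\xi_j$ for $X_j$ when $j\neq i$ then turns $p$ into $\alpha X_i+\beta$ with $|\alpha|=1$, and the root of this polynomial has residue $\xi_i$.

If $M=\mathbb K$, then $\bar p$ has at least two monomials. So for some $i$ we have $\bar p=PX_i+Q$, where $P,Q$ are nonzero polynomials in the other variables. Give those variables nonzero rational values with $PQ\neq0$, and solve for $X_i$.

If $M=\mathbb S$, then $\bar p$ has coefficients of both signs. The monomial indexed by $I$ dominates when $X_j=T$ for $j\in I$, $X_j=1/T$ otherwise, and $T$ is large. Thus $\bar p$ takes both signs on $\Q_{>0}^r$. Pass from a point where it is positive to one where it is negative, changing one coordinate at a time. At some step the value passes from positive to nonpositive. On that segment $\bar p$ is a nonconstant affine function, and its root is the required point.

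\emph{Case 2: $M$ is a field.} Now $\bar p(1,\dots,1)=0$. Write
\[
p(1+Y_1,\dots,1+Y_r)=\sum_Id_I\prod_{i\in I}Y_i .
\]
Then $\max_I|d_I|=1$ and $|d_\emptyset|<1$, and we seek a zero with all $|Y_i|<1$. Choose an inclusion-minimal $I$ with $|d_I|=1$, and put $\mu=\max_{J\subsetneq I}|d_J|<1$. If $\mu=0$, take $Y=0$. Otherwise, by \eqref{dense}, $\mu$ is a product of $\#I$ elements smaller than $1$. Let $\eta\in K$ have as modulus the largest of these, so that $|\eta|^{\#I-1}>\mu$. Choose $i\in I$, and set $Y_j=\eta$ for $j\in I\setminus\{i\}$ and $Y_j=0$ for $j\notin I$. The equation becomes $\alpha Y_i+\beta=0$ with $|\alpha|=|\eta|^{\#I-1}>\mu\geq|\beta|$. Its root has modulus smaller than $1$.
\end{proof}

\begin{prop}\label{prop-dd}
Let $U$ be a square matrix over a doubly distributive hyperfield $H$. Then $0\in\det U$ if and only if there is $x\neq0$ with $0\in\hsum_ju_{ij}x_j$ for all $i$.
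\end{prop}
\begin{proof}
We show that both conditions say that $U$ is the image under $\pi$ of a singular matrix. Choose any lift $(\tilde u_{ij})$ of $U$. For the first condition, apply Lemma~\ref{lem-lift} to $\det(\tilde u_{ij}X_{ij})$.

For the second, a nonzero vector in the kernel of a singular lift maps to a solution by \eqref{pi}. Conversely, lift a solution $x$ to $\tilde x$, and apply Lemma~\ref{lem-lift} to $\sum_j\tilde u_{ij}\tilde x_jX_j$ for each $i$. This produces a lift of $U$ that annihilates $\tilde x$.
\end{proof}

\subsection{Proof of Theorem~\ref{th-main}}
(1)$\Rightarrow$(2). The determinant is affine in each entry. Applying \eqref{E} to one entry at a time, we see that $\det A\bal0$ if and only if $\det U\bal0$ for some thin matrix $U\bal A$. Likewise, a thin $x$ satisfies $Ax\bal0$ if and only if $Ux\bal0$ for some thin $U\bal A$, because each entry occurs in one equation only. It remains to prove (2) for thin matrices. By Proposition~\ref{prop-H}, this is Proposition~\ref{prop-dd}.

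(2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(1). The matrix
\begin{equation}\label{two}
\begin{pmatrix}1&-b\\c&-d\end{pmatrix}
\end{equation}
has determinant $cb-d$. The second entry of a kernel vector is nonzero, since no element of $G$ is balanced. So the kernel vectors are the multiples of the vectors $(x,1)^\top$ with $x$ thin, $x\bal b$ and $cx\bal d$. Thus (3) for this matrix is \eqref{E}.

(2)$\Rightarrow$(4). Let $B$ be obtained from $A$ by replacing the column $A_{\cdot j}$ with $tA_{\cdot j}-b$. Then $\det B=(\det A)t-(A\adj b)_j$. Thin solutions of $Ax\bal b$ with $x_j=t$ correspond to kernel vectors of $B$ whose $j$th entry is $1$. A kernel vector of $B$ with $j$th entry $0$ would be a kernel vector of $A$, which (2) excludes. So every kernel vector of $B$ can be scaled to have $j$th entry $1$. Now apply (2) to $B$.

(4)$\Rightarrow$(1). Consider the system $x_1\bal b$, $-cx_1+x_2\bal-d$. Its determinant is $1$, and its second Cramer determinant is $cb-d$. Assertion (4) with $j=2$ and $t=0$ is \eqref{E}. \qed

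\subsection{Consequences and examples}

\begin{corollary}[{Compare with \cite[Cor.~6.10]{AGG}}]
Assume \eqref{E}, and let $A\in\MM_n(\TT)$ have a non-balanced determinant, so that $[\det A]=\{\delta\}$. For every $b$, the system $Ax\bal b$ has a thin solution. The classes of the $j$th entries of its thin solutions form exactly the set $\delta^{-1}[(A\adj b)_j]$.
\end{corollary}
\begin{proof}
By \eqref{morph}, the condition in Theorem~\ref{th-main}(4) reads $\delta\bar t\in[(A\adj b)_j]$, and this set is nonempty.
\end{proof}

Over a hyperfield, one usually considers only matrices with thin entries. This does not change the answer.

\begin{corollary}\label{cor-hyper}
Suppose that every element of $\TT$ is a sum of thin elements, and that two thin elements balance each other only when they are equal. If Theorem~\ref{th-main}(2) holds for thin matrices, then it holds for all matrices.

In particular, for a hyperfield $H$, the equivalence stated in Proposition~\ref{prop-dd} holds for all square matrices if and only if $H$ is doubly distributive.
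\end{corollary}
\begin{proof}
Write $b=\sum b_i$, $c=\sum c_i$ and $d=\sum d_i$ as sums of $p$ thin terms each. The system
\[
x_i\bal x_{i+1},\quad y_i\bal y_{i+1}\quad(i<p),\qquad x_1\bal\sum b_iy_i,\qquad\sum c_ix_i\bal\sum d_iy_i
\]
has a thin square matrix. Its kernel vectors correspond to those of \eqref{two}. Expanding the determinant along a row $x_i-x_{i+1}$ or $y_i-y_{i+1}$ deletes that row and replaces the two columns by their sum, up to a global sign. So the determinant is $\pm(cb-d)$, and \eqref{E} follows as in the proof of (3)$\Rightarrow$(1).

For $\TT=\N[H^*]$, the hyperfield of Proposition~\ref{prop-H} is $H$ itself. This gives the necessity of double distributivity, and Proposition~\ref{prop-dd} gives its sufficiency.
\end{proof}

\begin{example}[Complex extension]
Let $\TT=(\C\times\Gamma)\cup\{0\}$, with the operations of leading terms of asymptotic expansions \cite[Ex.~2.13]{AGG}. The balanced elements are $0$ and the pairs $(0,\gamma)$, and all other elements are thin. Weak balance elimination holds \cite[Fact~4.16]{AGG}.

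For the converse in \eqref{E}, take $x=b$ if $b$ is thin, and $x=0$ if $b$ and $d$ are both balanced. Otherwise $cb\bal d$ means $0<|d|<|c||b|$. If $c$ is thin, take $x=c^{-1}d$. If $c$ is balanced, the condition on $x$ is $|d|/|c|<|x|<|b|$. So \eqref{E} holds if and only if $\Gamma$ is densely ordered or trivial. The Gondran--Minoux theorem therefore holds for $\Gamma=\R$, a case outside Theorem~\ref{th-old1}, and fails for $\Gamma=\Z$.
\end{example}

\begin{example}[Phases]\label{ex-phase}
Let $\Ph$ be the semiring of closed convex cones of $\C$ \cite[Ex.~2.22]{AGG}. Its nonzero thin elements are the half-lines, and its balanced elements are the real linear subspaces. Let $\omega$ be a primitive cube root of unity, and let $B=\left(\begin{smallmatrix}1&-\omega\\1&1\end{smallmatrix}\right)$, with entries read as half-lines. The matrix $\operatorname{diag}(B,B)$ has no kernel vector, yet its determinant is the whole plane. So the conclusion of Theorem~\ref{th-old1} is false for $\Ph$ and for its tropical extension. Such behaviour is known from the study of ray patterns \cite{MOTD}.
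\end{example}

\begin{remark}
Assertions (2) and (3) of Theorem~\ref{th-main} remain equivalent if $G$ is only a multiplicative monoid containing $-1$ and disjoint from $\NN$. Indeed, (3) applied to $\operatorname{diag}(a,1)$ shows that $ga\in\NN$ implies $a\in\NN$ for $g\in G$. After clearing denominators, each of (2) and (3) is then equivalent to the same assertion in the localization $G^{-1}\TT$.
\end{remark}

\section{Existence of solutions in tropical extensions}\label{sec-exist}
Let $\cS$ be a semiring as in Section~\ref{sec-def}, and assume that it is zero-sum free and has no zero divisors. Let $\RR=\Gamma\cup\{0\}$ be a totally ordered idempotent semifield. The extension $\cS\rtimes\RR$ consists of $0$ and the pairs $(a,\gamma)$ with $a\in\cS\setminus\{0\}$ and $\gamma\in\Gamma$. Such a pair has modulus $\gamma$ and \emph{coefficient} $a$, and it is thin or balanced when $a$ is. Products are taken componentwise. In a sum, one keeps the terms of largest modulus and adds their coefficients. For trivial $\Gamma$ we recover $\cS$, with a modulus that only records whether an element is nonzero.

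We say that the \emph{existence theorem holds} in such a semiring if, whenever $\det A\neq0$, the system $Ax\bal b$ has a thin solution with $|x|=|\det A|^{-1}|A\adj b|$.

\begin{theorem}[{Compare with \cite[Th.~5.11]{AGG}}]\label{th-exist}
The existence theorem holds in $\cS\rtimes\RR$ if and only if it holds in $\cS$. It holds for $\cS=\Ph$. It also holds for $\cS=\N[H^*]$ when $H$ is the quotient of a field by an infinite multiplicative subgroup.
\end{theorem}
\begin{proof}
Necessity follows by considering systems whose nonzero entries have modulus $1$.

For sufficiency, permute and scale the rows so that $|a_{ii}|=1$ for all $i$ and $|\det A|=1$. Put $u=|A\adj b|$. By Yoeli's theorem \cite[Th.~3.9]{AGG}, $u$ is the product of the Kleene star of $|A|$ with $|b|$. Explicitly, $u_i$ is the maximum of
\[
|a_{i_0i_1}\cdots a_{i_{r-1}i_r}b_{i_r}|
\]
over elementary paths starting at $i_0=i$, and $u_i=\max(|b_i|,\max_j|a_{ij}|u_j)$.

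Let $I=\{i\mid u_i\neq0\}$, and set $x_j=0$ for $j\notin I$. All terms in the rows outside $I$ are then zero. For $i,j\in I$, let $a'_{ij}$ be the coefficient of $a_{ij}$ if $|a_{ij}|u_j=u_i$, and $0$ otherwise. Let $b'_i$ be the coefficient of $b_i$ if $|b_i|=u_i$, and $0$ otherwise.

The diagonal of $A'$ is nonzero, so $\det A'\neq0$. Along an optimal path from $i\in I$, all the entries $a'_{i_li_{l+1}}$ and $b'_{i_r}$ are nonzero. Completed by diagonal entries, they give a nonzero term of $((A')\adj b')_i$. By hypothesis, $A'x'\bal b'$ therefore has a thin solution with no zero entry. Put $x_j=(x'_j,u_j)$ for $j\in I$. Then the $i$th entry of $Ax-b$ is $((A'x'-b')_i,u_i)$, which is balanced.

For the examples, attach to $a\in\cS$ a subset $L(a)$ of a field. For a cone, take its relative interior in $\C$. For a formal sum of cosets, take their Minkowski sum. In both cases $L(a)$ is infinite for $a\neq0$, we have $L(a+a')=L(a)+L(a')$, and $0\in L(a)$ exactly when $a$ is balanced. Moreover $L(ax)=L(a)\xi$ when $x$ is the half-line or coset of $\xi$.

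Each of $\det A$ and the $(A\adj b)_j$ is nonzero in $\cS$ exactly when the corresponding determinant, with indeterminates at the nonzero positions, is a nonzero polynomial. Choose $\tilde a_{ij}\in L(a_{ij})$ and $\tilde b_i\in L(b_i)$ at which none of these nonzero polynomials vanishes. The solution of $\tilde A\xi=\tilde b$ has the required support. Its image $x$ satisfies $0\in L((Ax-b)_i)$ for all $i$.
\end{proof}

\begin{remark}\label{rem-gap}
In \cite[Fact~5.9]{AGG}, the phase extension is listed among the semirings to which Theorem~\ref{th-old2} applies. However, it does not have Property~5.2 of that paper. Let $y$ be a quadrant and let $x$ be one of its boundary half-lines. The only half-line containing $x$ is $x$ itself, and $x-y$ is a half-plane, which is not balanced. Theorem~\ref{th-exist} shows that the conclusion is nevertheless true.
\end{remark}

\section{Underdetermined systems over hyperfields}\label{sec-counter}

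A homogeneous system over a hyperfield is a list of conditions $0\in\hsum_ja_{ij}x_j$.

\begin{theorem}\label{th-counter}
For every $n\geq3$ there is a countable hyperfield $H_n$ with the following properties.
\begin{enumerate}
\item For $\ell<n$, every homogeneous system of $\ell$ equations in $\ell+1$ unknowns has a nonzero solution.
\item For every $m\geq n$, some homogeneous system of $m$ equations in $2m-n+1$ unknowns has only the zero solution.
\end{enumerate}
\end{theorem}

Taking $m=n=3$ answers the question of Baker and Zhang. We obtain $H_n$ by freely adjoining the elements that the axioms require, in the manner of Hall's free projective planes \cite{Hall}. Each new generator occurs in fewer than $n$ defining relations. A valuation will show that a generator distinguishing the entries of a solution would have to occur in at least $n$.

\subsection{Free extensions of triple systems}
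A \emph{triple system} $(G,R,v)$ consists of a countable abelian group $G$, a morphism $v:G\to(\R,+)$, and a set $R$ of three-element multisets of $G$, called triples. We require that $R$ be stable under multiplication by $G$, and that the maximum of $v$ on each triple be attained at least twice. The \emph{depth} of a triple is the maximum of $v$ on it minus the minimum. It is unchanged under multiplication by $G$. We put $v(0)=-\infty$.

The next lemma is a variant of the description of hyperfields by their three-term relations in \cite[\S2]{LL}.

\begin{lemma}\label{lem-triple}
Suppose that a triple system satisfies:
\begin{enumerate}
\item[(S)] for all $a,b\in G$ there is $f$ with $\{a,b,f\}\in R$;
\item[(F)] if $\{a,b,e\},\{c,d,e\}\in R$, there is $f$ with $\{a,c,f\},\{b,d,f\}\in R$.
\end{enumerate}
On $H=G\cup\{0\}$, let $c\in a\boxplus b$ mean that $\{a,b,c\}$ is in $R$ or has the form $\{z,z,0\}$. Then $H$ is a hyperfield with $-1=1$. If $v(b)<v(a)$, every element of $a\boxplus b$ has valuation $v(a)$.
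\end{lemma}
\begin{proof}
Only associativity needs an argument. The relation $c\in a\boxplus b$ is symmetric in $a,b,c$, so $d\in(a\boxplus b)\boxplus c$ means that $a\boxplus b$ meets $c\boxplus d$. It suffices to deduce that $a\boxplus c$ meets $b\boxplus d$. If one of $a,b,c,d$ is zero, the two conditions coincide. Suppose that all four are nonzero. If the common element is $0$, then $a=b$ and $c=d$, so $a\boxplus c=b\boxplus d$, and this set is nonempty by (S). The remaining case is (F).
\end{proof}

Fix $n\geq3$. An \emph{elementary extension} replaces $G$ by $G'=G\times\Z^F$, where $F$ is a finite set of new generators. It replaces $R$ by the set of $G'$-multiples of the triples in $R\cup T$, for a finite set $T$. There are three types.

\emph{Type 1.} Given $a,b\in G$, take $F=\{f\}$, $T=\{\{a,b,f\}\}$, and $v(f)=\max(v(a),v(b))$.

\emph{Type 2.} Given $\{a,b,e\},\{c,d,e\}\in R$, take $F=\{f\}$, $T=\{\{a,c,f\},\{b,d,f\}\}$, and
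\[
v(f)=\min\bigl(\max(v(a),v(c)),\ \max(v(b),v(d))\bigr).
\]
The maximum of $v$ on $a,b,c,d$ is attained at least twice. Indeed, a strict maximum would equal $v(e)$, and $v(e)$ would then be a strict maximum in the other given triple. It follows that both triples of $T$ satisfy the condition on $v$.

\emph{Type 3.} Let $B$ be an $\ell\times(\ell+1)$ matrix over $G\cup\{0\}$, with $\ell<n$ and at least three nonzero entries in each row. Suppose that, for each $j$, the max-plus permanent $u_j$ of $v(B)$ with column $j$ deleted is finite. By the tropical Cramer theorem \cite[Cor.~5.15]{AGG}, $\max_j(v(b_{ij})+u_j)$ is attained at least twice for each $i$. Adjoin generators $y_j$ with $v(y_j)=u_j$. For each row, list its nonzero terms $b_{ij}y_j$ as $z_1,\dots,z_p$, with $z_1$ and $z_p$ of maximal valuation. Adjoin further generators $s_2,\dots,s_{p-2}$ of that valuation, and put $s_1=z_1$ and $s_{p-1}=z_p$. Let $T$ consist of the triples
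\begin{equation}\label{comb}
\{s_{l-1},z_l,s_l\},\qquad2\leq l\leq p-1,
\end{equation}
for all the rows.

Call the projection $G'\to\Z^F$ the \emph{degree}. A triple is \emph{old} if it is a multiple of a triple of $R$, and \emph{new} if it is a multiple of a triple of $T$. The following facts are immediate.
\begin{enumerate}
\item[(a)] Each generator in $F$ occurs in at most $n-1$ triples of $T$.
\item[(b)] The degree is constant on each old triple and nonconstant on each new one. In Type 3, the three degrees in a new triple are pairwise distinct.
\end{enumerate}

Let $G_0$ be the free abelian group on symbols $a_{ij}$, $i,j\geq1$. Choose the numbers $w_{ij}=v(a_{ij})$ linearly independent over $\Q$, and let $R_0=\emptyset$. Each stage offers countably many data for elementary extensions, and these remain available later. We can therefore choose a chain $(G_k,R_k,v)_{k\geq0}$ of elementary extensions in which every datum arising at any stage is eventually used. Its union $(G,R,v)$ satisfies (S) and (F). Let $H_n$ be the resulting hyperfield.

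\subsection{Proof of Theorem~\ref{th-counter}(1)}
We use induction on $\ell$, the case $\ell=0$ being trivial. Let $B$ be the matrix of the system. Suppose that some set of $q\leq\ell$ columns has nonzero entries in fewer than $q$ rows. Then we set the other unknowns to zero and apply the induction hypothesis.

Otherwise, every row has at least two nonzero entries, and Hall's marriage theorem shows that all the permanents $u_j$ are finite. If some row has exactly two nonzero entries, say $b$ and $b'$ in the first two columns, impose $y_2=(b/b')y_1$ and delete that row. Replace the two columns by one, with entries chosen in $b_{i1}\boxplus(b/b')b_{i2}$. A nonzero solution of the smaller system gives one of the original system.

In the remaining case, $B$ was used in an extension of Type 3. The triples \eqref{comb} show that the generators $y_j$ form a solution. \qed

\subsection{Proof of Theorem~\ref{th-counter}(2)}
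Let $A=(a_{ij})$, with $i\leq m$ and $j\leq2m-n+1$. Suppose that $x$ is a nonzero solution, with support $J$. Put $\zeta_{ij}=w_{ij}+v(x_j)$ for $j\in J$.

Let $\Lambda$ be the space of rational $m\times J$ matrices $\lambda$ with zero row sums such that $\sum\lambda_{ij}\zeta_{ij}=0$. If the column sums of $\lambda\in\Lambda$ also vanish, then $\sum\lambda_{ij}w_{ij}=0$, so $\lambda=0$. The column sums have total zero, and therefore
\begin{equation}\label{dim}
\dim\Lambda\leq\#J-1\leq2m-n .
\end{equation}
Let $\Lambda_i\subset\Lambda$ be the subspace supported on row $i$. By Lemma~\ref{lem-triple}, a sum with a unique term of maximal valuation does not contain $0$. So $\max_j\zeta_{ij}$ is attained at least twice, and $\dim\Lambda_i\geq1$. In particular $\#J\geq m+1\geq4$.

Call row $i$ \emph{simple} if $\dim\Lambda_i=1$. In a simple row, the maximum is attained exactly twice and the other values $\zeta_{ij}$ are pairwise distinct. A \emph{gap} of the row is a positive difference of two of its values. A gap of a simple row determines those two values. Otherwise, two representations of it, both avoiding the same one of the two maximal positions, would give a second independent element of $\Lambda_i$.

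\begin{lemma}\label{lem-gap}
Choose one gap $\delta_i$ in each simple row. Then the $\delta_i$ take at least $n$ distinct values. In particular, simple rows exist.
\end{lemma}
\begin{proof}
Let there be $r$ simple rows and $d$ distinct values. Each $\delta_i$ is the value at $\zeta$ of a difference $\mu_i$ of two coordinate forms in row $i$. The combinations $\sum c_i\mu_i$ in which the $c_i$ sum to zero over each class of equal gaps form a subspace of $\Lambda$ of dimension $r-d$. It meets $\bigoplus_i\Lambda_i$ trivially, because $\mu_i\notin\Lambda_i$. Hence
\[
\dim\Lambda\geq2(m-r)+r+(r-d)=2m-d,
\]
and \eqref{dim} gives $d\geq n$.
\end{proof}

Let $y=gx$ with $g\in G$. A \emph{certificate at stage $k$} for row $i$ and the vector $y$ is a tree whose inner vertices have three neighbours and whose edges are labelled by elements of $G_k$, subject to two conditions. The leaves are indexed by $J$, and the edge at leaf $j$ has label $a_{ij}y_j$. The three labels at each inner vertex form a triple of $R_k$. Call stage $k$ \emph{good} if, for some multiple $y$ of $x$, every simple row has a certificate at stage $k$.

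Some stage is good. Indeed, list the terms $a_{ij}x_j$ of a simple row as $z_1,\dots,z_p$, with $z_1$ and $z_p$ of maximal valuation. Since their sum contains $0$, there are $s_l\in s_{l-1}\boxplus z_l$ with $s_1=z_1$ and $s_{p-1}=z_p$. All the $s_l$ have valuation $v(z_1)$, so they are nonzero. The triples \eqref{comb} then form a certificate at every sufficiently late stage.

Stage $0$ is not good, since $R_0$ is empty. Lemma~\ref{lem-descent} below will therefore complete the proof.

\begin{lemma}\label{lem-depth}
In a certificate for a simple row, the depths at the inner vertices are pairwise distinct gaps of that row.
\end{lemma}
\begin{proof}
Root the tree at one of the two leaves of maximal valuation. The other leaves have pairwise distinct valuations. By induction from the leaves, the valuation of each edge is the largest valuation of a leaf below it. So the depth at an inner vertex is the difference between the valuations of two leaves, one below each child edge. The vertex is the last common ancestor of these two leaves, and the gap determines them.
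\end{proof}

\begin{lemma}\label{lem-descent}
If stage $k\geq1$ is good, then so is stage $k-1$.
\end{lemma}
\begin{proof}
Fix $y$ and certificates at stage $k$. Degrees refer to the extension $G_k=G_{k-1}\times\Z^F$.

Suppose that the exponent of some $f\in F$ in $y_j$ is not the same for all $j\in J$. The $a_{ij}$ have degree zero, so every certificate contains a triple on which the exponent of $f$ is not constant. By (a), such triples have at most $n-1$ different depths. This contradicts Lemmas~\ref{lem-gap} and~\ref{lem-depth}. Hence, after rescaling $y$ and the certificates, all leaf labels have degree zero.

Now consider one certificate, and call an inner vertex old or new according to its triple. If the branch on one side of an edge contains no new vertex, that edge has degree zero, by (b). So a certificate with no new vertex is already a certificate at stage $k-1$.

Otherwise, there is a new vertex $P$ such that two of the three branches at $P$ contain no new vertex. Two labels at $P$ then have degree zero, which excludes Type 3. The third label has nonzero degree, so the third branch contains another new vertex $Q$. By Lemma~\ref{lem-depth}, the certificate contains at most one multiple of each triple of $T$. Thus the extension is of Type 2, and $P,Q$ are the only new vertices. Up to exchanging them, their triples are
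\[
\{\lambda a,\lambda c,\lambda f\}\quad\text{and}\quad\{\mu b,\mu d,\mu f\}.
\]
At each of $P,Q$, the two edges leading away from the other vertex have degree zero. So $\lambda,\mu\in G_{k-1}$, and the edge leaving $P$ towards $Q$ has label $\lambda f$.

If this edge ended at an old vertex, the edge leaving the path from $P$ to $Q$ at that vertex would have degree zero, contrary to (b). Hence $P$ and $Q$ are adjacent, and $\lambda=\mu$. Replace their triples by
\[
\{\lambda a,\lambda b,\lambda e\},\ \{\lambda c,\lambda d,\lambda e\}\in R_{k-1},
\]
joined along $\lambda e$, and reattach the four outer branches according to their labels. The result is a certificate at stage $k-1$ with the same leaves.
\end{proof}

This proves Theorem~\ref{th-counter}.

\begin{remark}
The semiring $\N[H_n^*]$ satisfies the elimination axioms of \cite[\S4]{AGG}, read with the ideal $\NN$, and $v$ induces a modulus on it. For $m=n$, every maximal minor of $v(A)$ has a unique optimal permutation, so no maximal minor of $A$ is balanced. Yet the affine system obtained by moving the last column to the right-hand side has no thin solution. Thus the monotonicity hypotheses of Theorem~\ref{th-old2} cannot be replaced by elimination, even for data in general position.
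\end{remark}

\subsection{The number of unknowns that suffices}
Let $\nu(m)$ be the least $N$ such that, over every hyperfield, every homogeneous system of $m$ equations in $N$ unknowns has a nonzero solution. Put $\phi_0=1$, $\phi_1=2$ and $\phi_m=\phi_{m-1}+\phi_{m-2}$.

\begin{theorem}\label{th-count}
For all $m\geq1$ we have $2m-1\leq\nu(m)\leq\phi_m$. Moreover $\nu(1)=2$, $\nu(2)=3$, $\nu(3)=5$ and $\nu(4)=7$.
\end{theorem}
\begin{proof}
Fields give $\nu(m)\geq m+1$, and $H_3$ gives $\nu(m)\geq2m-1$ for $m\geq3$. Clearly $\nu(0)=1$ and $\nu(1)=2$.

For the upper bounds we merge two rows. Given $(p,q)\neq(0,0)$, choose $c_j\in qa_{1j}\boxplus(-p)a_{2j}$. If $0\in\hsum_jc_jz_j$, then there are $s_1\in\hsum_ja_{1j}z_j$ and $s_2\in\hsum_ja_{2j}z_j$ with $qs_1=ps_2$. So one equation suffices to ensure that
\begin{equation}\label{merge}
sp\in\hsum_ja_{1j}z_j\quad\text{and}\quad sq\in\hsum_ja_{2j}z_j\quad\text{for some }s.
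\end{equation}

Let $m\geq2$, and split the unknowns into blocks $y$ and $z$ of sizes $\phi_{m-2}$ and $\phi_{m-1}$. By induction, choose $y\neq0$ solving equations $3,\dots,m$ restricted to its block. Choose $p$ and $q$ in the sums of the first two rows over this block. If $p=q=0$, then $(y,0)$ is a solution. Otherwise, choose $z\neq0$ solving the merged equation and equations $3,\dots,m$ restricted to its block. With $s$ as in \eqref{merge}, the vector $(-sy,z)$ is a solution. Hence $\nu(m)\leq\phi_m$.

It remains to solve four equations in seven unknowns. Let $h$ be the first column. If $h=0$, the first unit vector is a solution. If $h$ has one nonzero entry, solve the other three rows with the last six unknowns, and then choose the first unknown. Otherwise, order the rows so that $(h_1,h_2)$ and $(h_3,h_4)$ are both nonzero.

Split the last six columns into two blocks of three. By \eqref{merge} and $\nu(2)=3$, block $i\in\{1,2\}$ has a combination, with nonzero coefficient vector $z^i$, that contains a vector of the form $(s_ih_1,s_ih_2,t_ih_3,t_ih_4)^\top$. Choose $(\alpha_0,\alpha_1,\alpha_2)\neq0$ with
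\[
0\in\alpha_0\boxplus s_1\alpha_1\boxplus s_2\alpha_2,\qquad0\in\alpha_0\boxplus t_1\alpha_1\boxplus t_2\alpha_2 .
\]
Then $(\alpha_0,\alpha_1z^1,\alpha_2z^2)$ is a nonzero solution.
\end{proof}

Two questions are not settled here: the growth rate of $\nu(m)$, and whether a \emph{finite} hyperfield can have an underdetermined homogeneous system with only the zero solution.

\end{document}
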